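\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.5cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

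\title[Variational estimates along polynomial subsets of primes]
{Variational estimates along polynomial subsets of primes without the Ionescu--Wainger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Trojan's $r$-variational estimates on $L^p$, for all $p>1$ and $r>2$, for ergodic averages and truncated singular integrals along polynomial images of $\ZZ^{k'}\times\PP^{k''}$. The Ionescu--Wainger multiplier theorem is replaced by an elementary lemma, which uses only Poisson summation and the decay of Gaussian sums.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $\sigma$-finite measure space $(X,\mu)$ on which $\ZZ^{d_0}$ acts by measure preserving transformations $T^v=T_1^{v_1}\cdots T_{d_0}^{v_{d_0}}$, and a polynomial mapping $\calP:\ZZ^k\to\ZZ^{d_0}$ with integer coefficients and $\calP(0)=0$. Fix an open convex set $B$ with $[-\iota,\iota]^k\subseteq B\subseteq[-1,1]^k$ for some $\iota>0$, and put $B_t=tB$ and $B_t^+=B_t\cap(0,\infty)^k$. Writing $k=k'+k''$, and $\PP$ for the primes, we define a weight on $\ZZ^k$ by
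\[
	w(y)=\prod_{j=k'+1}^{k}\log|y_j|\quad\text{if } y\in\ZZ^{k'}\times(\pm\PP)^{k''},
	\qquad w(y)=0\quad\text{otherwise}.
\]
We are interested in the averages
\[
	\scrM_tf(x)=\frac1{\vartheta_B(t)}\sum_{y\in B_t^+}w(y)f\big(T^{\calP(y)}x\big),
	\qquad \vartheta_B(t)=\sum_{y\in B_t^+}w(y),
\]
taken for those $t$ for which $\vartheta_B(t)>0$. Replacing $w$ by the indicator of its support gives the unweighted averages $\scrA_t$. Next, let $K\in\mathcal C^1(\RR^k\setminus\{0\})$ satisfy
\begin{align}
	\label{eq:size}
	|y|^k|K(y)|+|y|^{k+1}|\nabla K(y)|&\le1 &&\text{for }|y|\ge1,\\
	\label{eq:cancel}
	\int_{B_t\setminus B_s}K(y)\,{\rm d}y&=0 &&\text{for }0<s\le t.
\end{align}
It determines the truncated singular operators
\[
	\scrH_tf(x)=\sum_{y\in B_t\setminus\{0\}}w(y)K(y)f\big(T^{\calP(y)}x\big).
\]
Trojan \cite[Theorems A and B]{tr} extended the ergodic theorems of Birkhoff and Cotlar as follows.

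\begin{maintheorem}
\label{thm:A}
If $p\in(1,\infty)$ and $f\in L^p(X,\mu)$, then each of the sequences $(\scrA_Nf)$ and $(\scrH_Nf)$ converges almost everywhere to a function in $L^p(X,\mu)$.
\end{maintheorem}

A sequence converges as soon as one of its $r$-variations
\[
	V_r(a_t:t\in I)=\sup_{\substack{t_0<\dots<t_J\\ t_j\in I}}\Big(\sum_{j=1}^J|a_{t_j}-a_{t_{j-1}}|^r\Big)^{1/r}
\]
is finite. Accordingly, Theorem \ref{thm:A} rests on the following estimate \cite[Theorem C]{tr}, of which we give a new proof.

\begin{maintheorem}
\label{thm:B}
Let $p\in(1,\infty)$. There is a constant $C_p$, not depending on the coefficients of $\calP$, such that
\[
	\big\|V_r(\scrM_Nf:N\in\NN)\big\|_{L^p}+\big\|V_r(\scrH_Nf:N\in\NN)\big\|_{L^p}
	\le C_p\frac r{r-2}\|f\|_{L^p}
\]
whenever $r\in(2,\infty)$ and $f\in L^p(X,\mu)$.
\end{maintheorem}

Pointwise convergence along polynomials and along primes was established by Bourgain \cite{bou} and Wierdl \cite{wi}, and Nair \cite{na} treated polynomials in primes on $L^2$. Variational estimates for polynomial averages in restricted ranges of $p$ and $r$ are due to Krause \cite{kr} and Zorin-Kranich \cite{zk}. For the primes with $\calP(y)=y$, see \cite{zk,mtz}. Mirek, Stein and Trojan \cite{mst} proved Theorem \ref{thm:B} for $k''=0$. Their argument was streamlined, and extended to jump inequalities, by Mirek, Stein and Zorin-Kranich \cite{msz3}. After \cite{tr}, Mehlhop and S{\l}omian \cite{ms} obtained jump and oscillation inequalities for general $k''$. Recently, Kosz, Mirek, S{\l}omian and Zhang \cite{kmsz} found a short route to the case $k''=0$, by first building the Gaussian sums and the variational seminorm into the multiplier theorem of Ionescu and Wainger \cite{iw}.

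Every proof of Theorem \ref{thm:B} that we know, even for $k''=0$, depends on some form of that multiplier theorem. Its proof is a substantial piece of combinatorial analysis, which exploits superorthogonality in the denominators and in the numerators of the fractions involved, see \cite{pi,tao}. The purpose of this article is to show that none of this is needed.

Let us describe the method. After passing to $\ZZ^d$, we group the scales into blocks $2^L\le t\le2^{2L}$. On such a block, the fractions with denominator dividing $\lfloor\sqrt L\rfloor!$ form a group, so their contribution is handled by the sampling principle of Magyar, Stein and Wainger. What remains has $\ell^2$ norm $\calO(L^{-c})$. By interpolation, it then suffices to bound certain square functions on $\ell^p$ with a loss of $L^\eps$. This is the step for which the Ionescu--Wainger theorem has been used.

We argue instead as follows. Let $|f|\le1$. The operators in the block see $f$ essentially only through its average at the smaller scale $2^{L/2}$. This average is bounded. It is also concentrated on major arcs, so it can be lifted to a function of a real variable and a residue class. The lift preserves products and $L^2$ norms, and we deduce from this that the lifted function is bounded by $L^\eps$, up to a negligible error in $L^2$ (Lemma \ref{lem:key}). On the lifted function our operators act as their continuous counterparts, for which the estimates are known. The same lemma then takes us back to $\ZZ^d$. No $\ell^p$ estimate for a projection onto all the major arcs is proved or used.

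Several ideas are borrowed. The division into a periodic part and remainders on blocks goes back to Bourgain's proof of the $\ell^p$ maximal inequality for positive averages \cite[Section 7]{bou}. So does the device of multiplying major arc approximations of increasing accuracy, and that proof is the closest ancestor of ours. The lift is a finite version of the adelic one of Krause, Mirek and Tao \cite{kmt} and Tao \cite{tao}; in \cite{tao} its $L^p$ theory is developed by the Ionescu--Wainger method. An average at a smaller scale is used to supply the Gaussian sums in \cite{mst,tr}. The slowly growing sequence of scales that makes short variations easy is taken from \cite{zk,msz3,tr}. To our knowledge, Lemma \ref{lem:key} and the resulting transference principle, Theorem \ref{thm:transfer}, are new.

Section \ref{sec:prelim} contains the standard reductions and the results we quote from Euclidean harmonic analysis. In Section \ref{sec:sums} we derive the required estimates for trigonometric sums from classical results in one variable. The decay of the Gaussian sums comes out as a by-product. Section \ref{sec:mult} is devoted to the transference principle, and Theorem \ref{thm:B} is proved in Section \ref{sec:var}. We use no result of \cite{tr}, and no maximal or variational estimate for a discrete operator.

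\subsection*{Notation}
We put $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t\in\RR$ to $\ZZ$. For $b\in\QQ^d$, the least $q\in\NN$ with $qb\in\ZZ^d$ is denoted by $q(b)$. The Fourier transforms on $\RR^d$ and $\ZZ^d$ are $\calF f(\xi)=\int f(x)e(\xi\cdot x)\,{\rm d}x$ and $\hat f(\xi)=\sum_xf(x)e(\xi\cdot x)$, and $\calF^{-1}$ stands for either inverse. Constants implied by $\lesssim$ and $\calO$ may depend on $k$, $\deg\calP$, $B$, $K$ and on fixed exponents such as $p,\alpha,\beta,\eps$. They never depend on $r$, $f$, or the scale parameters $N$ and $L$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Variational norm}
Let $r\ge2$, and let $t_0<t_1<\cdots$ tend to infinity. Cutting each increment at the first and the last point $t_n$ that it contains, we get
\begin{equation}
	\label{eq:split}
	V_r(a_t:t\ge t_0)\lesssim V_r(a_{t_n}:n\ge0)+\Big(\sum_{n\ge1}V_1(a_t:t_{n-1}\le t\le t_n)^2\Big)^{1/2}.
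\end{equation}
We also need the Rademacher--Menshov inequality in the form given in \cite{ll,mt}:
\begin{equation}
	\label{eq:RM}
	V_r(a_j:0\le j\le2^s)\le\sqrt2\sum_{i=0}^s\Big(\sum_{j=1}^{2^{s-i}}|a_{j2^i}-a_{(j-1)2^i}|^2\Big)^{1/2}.
\end{equation}
To see it, write each interval $(j,j']$ as a disjoint union of dyadic intervals, at most two of each length, and apply the triangle inequality in $\ell^2$.

\subsection{Pointwise ergodic theorems}
We deduce Theorem \ref{thm:A} from Theorem \ref{thm:B} as in \cite{tr}. Theorem \ref{thm:B} gives the convergence and the maximal inequality for $\scrM_N$ and $\scrH_N$. By Chebyshev's estimates, $\vartheta_B(N)\simeq N^k$ and $\sum_{n\in\PP,\,n\le N}\log(N/n)\lesssim N/\log N$. Hence the sum of $(\log N)^{k''}-w(y)$ over $B_N^+\cap\operatorname{supp}w$ is $\calO(N^k/\log N)$, and so
\[
	\|\scrA_N-\scrM_N\|_{L^p\to L^p}\lesssim(\log N)^{-1},\qquad 1\le p\le\infty.
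\]
With $p=\infty$ this shows that $\scrA_Nf$ converges for bounded $f\in L^p$. Since $\sum n^{-p}<\infty$ for $p>1$, it also gives the maximal inequality for $(\scrA_{2^n})$, and then by positivity for $(\scrA_N)$. Convergence for all $f\in L^p$ follows by density.

\subsection{Lifting}
Let $D=\max\{1,\deg\calP\}$, $\Gamma=\{\gamma\in\NN_0^k:1\le|\gamma|\le D\}$, $d=\#\Gamma$ and $\calQ(y)=(y^\gamma:\gamma\in\Gamma)$. Then $\calP=\Lambda\calQ$ for an integer matrix $\Lambda$, and $v\mapsto T^{\Lambda v}$ is a measure preserving action of $\ZZ^d$. We may therefore assume that $\calP=\calQ$, which accounts for the uniformity in the coefficients. By Calder\'on's transference principle \cite{ca}, we may also assume that $X=\ZZ^d$ and $T^vx=x-v$.

With a kernel $\kappa$ on $\RR^k$ we associate the operators
\[
	S_\kappa f(x)=\sum_{y\in\ZZ^k}w(y)\kappa(y)f(x-\calQ(y)),\qquad
	R_\kappa f(x)=\int_{\RR^k}\kappa(y)f(x-\calQ(y))\,{\rm d}y,
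\]
on $\ZZ^d$ and $\RR^d$ respectively. Their multipliers are
\[
	\fm_\kappa(\xi)=\sum_{y\in\ZZ^k}w(y)\kappa(y)e(\xi\cdot\calQ(y)),\qquad
	\Phi_\kappa(\xi)=\int_{\RR^k}\kappa(y)e(\xi\cdot\calQ(y))\,{\rm d}y.
\]
A \emph{bump at scale $N$} is a kernel $\kappa(y)=N^{-k}\phi(y/N)\ind{\Omega}(y)$, where $\Omega\subseteq[-N,N]^k$ is convex and $\phi\in\mathcal C^1(\RR^k)$ satisfies $|\phi|,|\nabla\phi|\le1$. For a bump, Chebyshev's estimate gives $\sum_yw(y)|\kappa(y)|\lesssim1$. Van der Corput's lemma \cite[Proposition 2.1]{sw} gives
\begin{equation}
	\label{eq:vdC}
	|\Phi_\kappa(\theta)|\lesssim\min\big\{1,|N^A\theta|_\infty^{-1/D}\big\},
	\qquad\text{where } N^A\theta=(N^{|\gamma|}\theta_\gamma:\gamma\in\Gamma).
\end{equation}

\subsection{Continuous operators}
Suppose that a kernel $K_0$ satisfies \eqref{eq:cancel} and
\begin{equation}
	\label{eq:rough}
	|K_0(y)|\lesssim|y|^{-k},\qquad
	\int_{s\le|y|\le2s}|K_0(y+h)-K_0(y)|\,{\rm d}y\lesssim\frac{|h|}s\quad\text{for }|h|\le s/2.
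\end{equation}
If $\kappa_t=|B_t|^{-1}\ind{B_t}$ or $\kappa_t=K_0\ind{\RR^k\setminus B_t}$, then for $p\in(1,\infty)$ and $r>2$,
\begin{equation}
	\label{eq:cont}
	\big\|V_r(R_{\kappa_t}f:t>0)\big\|_{L^p}\lesssim\frac r{r-2}\|f\|_{L^p}.
\end{equation}
Estimates of this kind originate in \cite{jsw}. The corresponding jump inequalities are \cite[Theorems 1.22 and 1.30]{msz2}. They give \eqref{eq:cont}, with the stated dependence on $r$, by \cite[Lemma 2.12]{msz1} and Marcinkiewicz interpolation.

We shall apply \eqref{eq:cont} to the two families
\begin{equation}
	\label{eq:kappa}
	\kappa_t=|B_t^+|^{-1}\ind{B_t^+}\qquad\text{and}\qquad\kappa_t=K\ind{B_t\setminus B_{t_0}},
\end{equation}
where $t_0\ge4/\iota$ is fixed. For the second one, take $K_0=K\ind{\RR^k\setminus B_{t_0}}$. For the first, let $\varrho(y)=\inf\{t:y\in B_t\}$ and
\[
	K_0=\varrho^{-k}\big(|B_1^+|^{-1}\ind{(0,\infty)^k}-|B|^{-1}\big).
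\]
This kernel satisfies \eqref{eq:rough}. It satisfies \eqref{eq:cancel} because the bracket has integral zero over every $B_t$. Now \eqref{eq:cont} follows from Minkowski's inequality and the identity
\[
	|B_t^+|^{-1}\ind{B_t^+}=|B_t|^{-1}\ind{B_t}+k\int_0^1K_0\ind{B_t\setminus B_{st}}\,s^{k-1}\,{\rm d}s.
\]

Finally, we recall the sampling principle \cite[Corollary 2.1]{msw}. Let $Q\in\NN$, and let $\Theta$ be a bounded multiplier supported in $[-\frac1{2Q},\frac1{2Q}]^d$, with values in a finite-dimensional Banach space $E$. Then the operator norms satisfy
\begin{equation}
	\label{eq:MSW}
	\Big\|\sum_{b\in Q^{-1}\ZZ^d}\Theta(\cdot-b)\Big\|_{\ell^p(\ZZ^d)\to\ell^p(\ZZ^d;E)}
	\le C_d\|\Theta\|_{L^p(\RR^d)\to L^p(\RR^d;E)}.
\end{equation}

\section{Trigonometric sums}
\label{sec:sums}

In this section $N$ is large. We write $X\lessapprox Y$ if $X\le(\log N)^CY$ for some fixed $C$. An exponent $C$ in a conclusion depends only on $k$, $D$ and the exponents in the hypothesis. The major arcs are
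\[
	\mathfrak M_\beta(N)=\big\{b+\theta: b\in\QQ^d,\ q(b)\le(\log N)^\beta,\ |N^A\theta|_\infty\le(\log N)^\beta\big\}.
\]

\subsection{Weyl--Vinogradov sums}
We use three known facts about a real polynomial $P(n)=\sum_{j=0}^D\xi_jn^j$. In the first two, $0<\lambda<1/2$ and $C$ depends only on $D$. They are \cite[Proposition 4.3 and Lemma 4.5]{gt}, in the form stated in \cite[Section 3]{msh}. The third is \cite[Theorem 10]{hua}, which is also the source used in \cite{tr}.
\begin{enumerate}
\item[(i)] If $|\sum_{n\in I}e(P(n))|\ge\lambda N$ for an interval $I\subseteq[1,N]$, then there is $1\le q\le\lambda^{-C}$ with $\|q\xi_j\|\le\lambda^{-C}N^{-j}$ for $1\le j\le D$.
\item[(ii)] If $\eps\le\lambda/4$ and $\|P(n)\|\le\eps$ for at least $\lambda N$ integers $n\in[1,N]$, then there is $1\le q\le\lambda^{-C}$ with $\|q\xi_j\|\le\eps\lambda^{-C}N^{-j}$ for $1\le j\le D$. Evaluating $qP$ at one such $n$ extends this to $j=0$.
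\item[(iii)] For each $\alpha>0$ there is $\sigma>0$ with the following property. Suppose that $P$ has degree $j\ge1$, and that its leading coefficient is a reduced fraction $a/q$ with $(\log X)^\sigma<q\le X^j(\log X)^{-\sigma}$. Then the sum of $e(P(n))$ over the primes $n\le X$ in any residue class to a modulus $h\le(\log X)^\alpha$ is $\calO(X(\log X)^{-\alpha})$.
\end{enumerate}
The next lemma is classical; see \cite[Theorem 1.3]{msh} for a version in short intervals.

\begin{lemma}
\label{lem:one}
Let $v(n)=1$ or $v(n)=\ind{\PP}(|n|)\log|n|$. If $|\sum_{n\in I}v(n)e(P(n))|\gtrapprox N$ for an interval $I\subseteq[-N,N]$, then there is $1\le h\lessapprox1$ with $\|h\xi_j\|\lessapprox N^{-j}$ for $1\le j\le D$.
\end{lemma}

\begin{proof}
We may assume that $I\subseteq[1,N]$ and, by (i), that $v$ is the second weight. We argue by downward induction on $j$, starting from $j=D$ and $h=1$. Suppose that $h\lessapprox1$ and $\|h\xi_i\|\lessapprox N^{-i}$ for all $i>j$. Then $e(\sum_{i>j}\xi_in^i)\log n$ has total variation $\lessapprox1$ along each residue class modulo $h$ in $[1,N]$.

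Given a large $\beta$, Dirichlet's theorem provides a reduced fraction $a/q$ with $q\le N^j(\log N)^{-\beta}$ and $|q\xi_j-a|\le N^{-j}(\log N)^\beta$. If $q\le(\log N)^\beta$, we replace $h$ by $hq$ and the step is complete. Otherwise $|\xi_j-a/q|\le N^{-j}$. Summation by parts then gives $X\le N$ and a residue $l$ such that
\[
	\Big|\sum_{\substack{n\in\PP,\ n\le X\\ n\equiv l\bmod h}}e\Big(\frac aqn^j+\sum_{i<j}\xi_in^i\Big)\Big|\ge N(\log N)^{-C},
\]
where $C$ does not depend on $\beta$. In particular $X\ge N(\log N)^{-C}$, so $(\log N)^\beta<q\le X^j(\log N)^{jC-\beta}$. For large $\beta$ this contradicts (iii).
\end{proof}

\begin{proposition}
\label{prop:minor}
For each $\alpha>0$ there is $\beta>0$ such that $|\fm_\kappa(\xi)|\le(\log N)^{-\alpha}$ for all large $N$, all bumps $\kappa$ at scale $N$, and all $\xi\notin\mathfrak M_\beta(N)$.
\end{proposition}

\begin{proof}
We first extend (ii) to $l\ge0$ variables. Let $j\ge1$, and let $P(y)=\sum_{|\gamma|\le D}c_\gamma y^\gamma$ satisfy $\|P(y)\|\lessapprox N^{-j}$ at $\gtrapprox N^l$ lattice points of $[-N,N]^l$. We claim that there is $1\le q\lessapprox1$ with
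\begin{equation}
	\label{eq:rec}
	\|qc_\gamma\|\lessapprox N^{-j-|\gamma|}\qquad\text{for all }\gamma.
\end{equation}
This is trivial for $l=0$. For $l\ge1$, write $P(y)=\sum_iP_i(y')y_1^i$. There are $\gtrapprox N^{l-1}$ points $y'$ for which the hypothesis holds at $\gtrapprox N$ values of $y_1$. For each of them, (ii) gives $q\lessapprox1$ with $\|qP_i(y')\|\lessapprox N^{-j-i}$ for all $i\ge0$. By the pigeonhole principle, the same $q$ serves for $\gtrapprox N^{l-1}$ points $y'$. We apply the inductive hypothesis to each $qP_i$ and multiply the resulting integers, obtaining \eqref{eq:rec}.

Now suppose that $|\fm_\kappa(\xi)|>(\log N)^{-\alpha}$, and write $\xi\cdot\calQ(y)=\sum_jP_j(y')y_1^j$. Since $w|\kappa|\lessapprox N^{-k}$, there are $\gtrapprox N^{k-1}$ points $y'$ for which the sum over $y_1$ in $\fm_\kappa(\xi)$ has modulus $\gtrapprox N^{1-k}$. By convexity, $y_1\mapsto N^k\kappa(y_1,y')$ has total variation $\calO(1)$. Summation by parts, Lemma \ref{lem:one} and the pigeonhole principle therefore give $h\lessapprox1$ such that $\|hP_j(y')\|\lessapprox N^{-j}$, $1\le j\le D$, at $\gtrapprox N^{k-1}$ points $y'$. By \eqref{eq:rec}, there is $q_1\lessapprox1$ with $\|q_1\xi_\gamma\|\lessapprox N^{-|\gamma|}$ whenever $\gamma_1\ge1$. The other variables give $q_2,\dots,q_k$ in the same way. Using the denominator $q_1\cdots q_k$, we see that $\xi\in\mathfrak M_\beta(N)$ for some $\beta=\beta(\alpha,k,D)$.
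\end{proof}

\subsection{Gaussian sums}
For $b\in q^{-1}\ZZ^d$, let $G(b)$ be the mean value of $e(b\cdot\calQ(y))$ over
\[
	y\in(\ZZ/q\ZZ)^{k'}\times\big((\ZZ/q\ZZ)^\times\big)^{k''}.
\]
It does not depend on the choice of $q$, since reduction to a divisor of $q$ is a surjective homomorphism of these groups.

\begin{proposition}
\label{prop:major}
Let $\alpha,\beta>0$. If $\kappa$ is a bump at scale $N$, and both $q(b)$ and $|N^A\theta|_\infty$ are at most $(\log N)^\beta$, then
\[
	\fm_\kappa(b+\theta)=G(b)\Phi_\kappa(\theta)+\calO\big((\log N)^{-\alpha}\big).
\]
\end{proposition}

\begin{proof}
By the Siegel--Walfisz theorem \cite[Corollary 11.21]{mv}, for every $C>0$,
\[
	\sum_{\substack{n\in\PP,\ n\le X\\ n\equiv l\bmod q}}\log n=\frac{X}{\varphi(q)}\ind{(l,q)=1}+\calO_C\big(N(\log N)^{-C}\big),
\]
uniformly in $0\le X\le N$ and $q\le(\log N)^\beta$. Splitting into residue classes modulo $q(b)$, we deduce that for every $C>0$ and every cube $I\subseteq[-N,N]^k$,
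\begin{equation}
	\label{eq:cube}
	\sum_{y\in I}w(y)e(b\cdot\calQ(y))=G(b)|I|+\calO_C\big(N^k(\log N)^{-C}\big).
\end{equation}
Partition $[-N,N]^k$ into $h^k$ equal cubes, where $h=\lceil(\log N)^{\alpha+\beta+k}\rceil$. Only $\calO(h^{k-1})$ of them meet the boundary of the convex set $\Omega$. On each of the others, $\kappa(y)e(\theta\cdot\calQ(y))$ varies by $\calO(N^{-k}(\log N)^\beta/h)$. Since $w\le(\log N)^k$, replacing this function on every cube by one of its values there changes $\fm_\kappa(b+\theta)$ and $\Phi_\kappa(\theta)$ by $\calO((\log N)^{-\alpha})$. It remains to apply \eqref{eq:cube} to each cube.
\end{proof}

\begin{proposition}
\label{prop:gauss}
There is $\delta>0$ such that $|G(b)|\lesssim q(b)^{-\delta}$ for all $b\in\QQ^d$.
\end{proposition}

\begin{proof}
Let $\beta$ correspond to $\alpha=1$ in Proposition \ref{prop:minor}. We may assume that $q=q(b)$ is large. Define $N$ by $(\log N)^\beta=q^{1/2}$. Every fraction with denominator at most $q^{1/2}$ is at distance at least $q^{-3/2}>q^{1/2}/N$ from $b$, so $b\notin\mathfrak M_\beta(N)$. Take $\kappa=N^{-k}\ind{[0,N]^k}$. Proposition \ref{prop:major}, with $2\beta$ in place of $\beta$, and Proposition \ref{prop:minor} give
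\[
	|G(b)|\le|\fm_\kappa(b)|+\calO\big((\log N)^{-1}\big)\lesssim(\log N)^{-1}=q^{-1/(2\beta)}.\qedhere
\]
\end{proof}

\section{Multipliers}
\label{sec:mult}

\subsection{The asymptotic formula}
Fix a smooth $\eta:\RR^d\to[0,1]$ that is supported in $(-\frac12,\frac12)^d$ and equals $1$ on $[-\frac14,\frac14]^d$. From now on $L$ runs over the powers of two that are at least $L_0$, and
\[
	Q_L=\lfloor\sqrt L\rfloor!\,,\qquad \eta_L(\theta)=\eta(2^{L/4}\theta).
\]
Note that $Q_L$ grows faster than every power of $L$, while $Q_L=2^{o(L)}$. We choose the power of two $L_0$ so that $2^{L_0}\ge4/\iota$ and $2Q_L^2\le2^{L/4}$ for $L\ge L_0$. The functions $\eta_L(\cdot-b)$ with $q(b)\le Q_L$ then have disjoint supports.

Fix $C_0>0$. A kernel is \emph{$L$-admissible} if it is a finite sum $\tau=\sum_ic_i\kappa_i$, where the $\kappa_i$ are bumps at scales in $[2^L,2^{2L}]$, and the $c_i$ are matrices of a common size with $\sum_i\|c_i\|\le L^{C_0}$. The operators $S_\tau$ and $R_\tau$ act on vector-valued functions. Vectors carry the Euclidean norm and matrices the operator norm, and no constant will depend on their dimensions.

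\begin{proposition}
\label{prop:asymp}
Let $\tau$ be a bump at a scale $N\in[2^{L/2},2^{2L}]$, or an $L$-admissible kernel. For every $\alpha>0$, uniformly in $\xi$,
\[
	\fm_\tau(\xi)=\sum_{q(b)\le Q_L}G(b)(\eta_L\Phi_\tau)(\xi-b)+\calO(L^{-\alpha}).
\]
\end{proposition}

\begin{proof}
Since $\alpha$ is arbitrary, it is enough to treat a bump. Take $\beta\ge\max\{\alpha/\delta,\alpha D\}$ for which Proposition \ref{prop:minor} holds. We may assume that $L$ is large. At most one term of the sum is nonzero. If $\xi=b+\theta\in\mathfrak M_\beta(N)$, then $q(b)\le Q_L$ and $\eta_L(\theta)=1$, so Proposition \ref{prop:major} applies. If $\xi\notin\mathfrak M_\beta(N)$, then $\fm_\tau(\xi)=\calO(L^{-\alpha})$. In this case, for every $b$, one of $q(b)$ and $|N^A(\xi-b)|_\infty$ exceeds $(\log N)^\beta$. Hence the sum is also $\calO(L^{-\alpha})$, by Proposition \ref{prop:gauss} or \eqref{eq:vdC}.
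\end{proof}

\subsection{Almost bounded functions}
The functions below depend on $L$ and on a finitely supported function $f$ on $\ZZ^d$ with $|f|\le1$. We call such a function $u$ \emph{negligible} if
\[
	\|u\|_2\lesssim_\alpha L^{-\alpha}\|f\|_2\qquad\text{for every }\alpha>0,
\]
and \emph{almost bounded} if $(|u|-L^\eps)_+$ is negligible for every $\eps>0$. Adding a negligible function preserves almost boundedness.

Let $\GG=\RR^d\times(\ZZ/Q_L!\,\ZZ)^d$, with Lebesgue measure on the first factor and the uniform probability measure on the second. Let $\Sigma=\{b\in\QQ^d/\ZZ^d:q(b)\le Q_L\}$. Each $b\in\Sigma$ defines a character of the second factor. For a function $u$ on $\GG$, we put $u^\flat(x)=u(x,x)$ for $x\in\ZZ^d$.

\begin{lemma}
\label{lem:key}
Let
\begin{equation}
	\label{eq:u}
	u(x,z)=\sum_{b\in\Sigma}G(b)g_b(x)e(-b\cdot z),
\end{equation}
where the $g_b$ are vector-valued Schwartz functions such that
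\[
	\operatorname{supp}\calF g_b\subseteq\operatorname{supp}\eta_L,\qquad
	\|g_b\|_\infty\lesssim L^{C_0},\qquad
	\Big(\sum_{b\in\Sigma}\|g_b\|_2^2\Big)^{1/2}\lesssim L^{C_0}\|f\|_2.
\]
Then $u$ is almost bounded on $\GG$ if and only if $u^\flat$ is almost bounded on $\ZZ^d$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $u_1,\dots,u_n$ be any subsums of \eqref{eq:u}. We claim that if $nQ_L^{2n}<2^{L/4}$, then
\begin{equation}
	\label{eq:poisson}
	\big\||u_1|\cdots|u_n|\big\|_{L^2(\GG)}=\big\||u_1^\flat|\cdots|u_n^\flat|\big\|_{\ell^2(\ZZ^d)}.
\end{equation}
Indeed, $|u_1|^2\cdots|u_n|^2=\sum_cF_c(x)e(-c\cdot z)$, where $c\in\QQ^d/\ZZ^d$ has $q(c)\le Q_L^{2n}$, and $\calF F_c$ is supported in $\{|\theta|_\infty\le n2^{-L/4}\}$. The integral of this function over $\GG$ is $\int F_0$. By Poisson summation,
\[
	\sum_{x\in\ZZ^d}F_c(x)e(-c\cdot x)=\sum_{l\in\ZZ^d}\calF F_c(l-c).
\]
This equals $\int F_0$ for $c=0$ and vanishes otherwise, because a nonzero $l-c$ has $|l-c|_\infty\ge Q_L^{-2n}$. This proves \eqref{eq:poisson}. The case $n=1$ is available for all $L\ge L_0$.

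\smallskip\noindent
\textbf{Step 2.} Let $(U,U')$ be $(u,u^\flat)$ or $(u^\flat,u)$, and suppose that $U$ is almost bounded. Given $\alpha,\eps>0$, we shall show that
\begin{equation}
	\label{eq:goal}
	\big\|(|U'|-L^{2\eps})_+\big\|_2\lesssim L^{-\alpha}\|f\|_2.
\end{equation}
Fix $n$ with $\eps(n-1)\ge C_0+\alpha$. Since $\|U'\|_2\lesssim L^{C_0}\|f\|_2$, we may assume that $L$ is so large that $nQ_L^{2n}<2^{L/4}$. For $1\le i\le n$, define recursively
\[
	a_i=\sum_{j<i}\big(C_0+(d+1)\beta_j\big),\qquad \beta_i=(\alpha+C_0+a_i)/\delta.
\]
Let $U_i$ and $U_i'$ be obtained from $U$ and $U'$ by keeping only the terms with $q(b)\le L^{\beta_i}$. There are at most $L^{(d+1)\beta_i}$ such terms, so the products $W_i=|U_1|\cdots|U_i|$ satisfy $\|W_{i-1}\|_\infty\lesssim L^{a_i}$. By Proposition \ref{prop:gauss}, orthogonality in $z$, and \eqref{eq:poisson} with one factor,
\begin{equation}
	\label{eq:tail}
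	\|U-U_i\|_2=\|U'-U_i'\|_2\lesssim L^{C_0-\delta\beta_i}\|f\|_2=L^{-\alpha-a_i}\|f\|_2.
\end{equation}
We multiply the inequality $|U_i|\le L^\eps+(|U|-L^\eps)_++|U-U_i|$ by $W_{i-1}$. Its last two terms have $L^2$ norm $\calO(L^{-a_i}\|f\|_2)$, and therefore
\[
	\|W_i\|_2\le L^\eps\|W_{i-1}\|_2+\calO(\|f\|_2),\qquad 2\le i\le n.
\]
As $\|W_1\|_2\lesssim L^{C_0}\|f\|_2$, we obtain $\|W_n\|_2\lesssim L^{C_0+\eps(n-1)}\|f\|_2$.

Now put $Z=\min_i|U_i'|$. By \eqref{eq:poisson} we have $\|Z^n\|_2\le\|W_n\|_2$, so
\[
	\big\|(Z-L^{2\eps})_+\big\|_2\le L^{-2\eps(n-1)}\|Z^n\|_2\lesssim L^{C_0-\eps(n-1)}\|f\|_2\le L^{-\alpha}\|f\|_2.
\]
Since $|U'|\le Z+\sum_i|U'-U_i'|$, this and \eqref{eq:tail} give \eqref{eq:goal}.
\end{proof}

\subsection{Transference on a block of scales}

\begin{theorem}
\label{thm:transfer}
For each $L$, let $\tau$ range over a collection of $L$-admissible kernels. Suppose that
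\[
	\|R_\tau\|_{L^p\to L^p}\lesssim_{p,\eps}L^\eps\qquad\text{for all }p\in(1,\infty)\text{ and }\eps>0,
\]
uniformly in $L$ and $\tau$. Then, with the same uniformity,
\[
	\|S_\tau\|_{\ell^p\to\ell^p}\lesssim_{p,\eps}L^\eps\qquad\text{for all }p\in(1,\infty)\text{ and }\eps>0.
\]
\end{theorem}

\begin{proof}
Since $\|\Phi_\tau\|_\infty=\|R_\tau\|_{L^2\to L^2}$, the case $p=2$ follows from Proposition \ref{prop:asymp}. Up to the reflection $x\mapsto-x$, the adjoints of $S_\tau$ and $R_\tau$ are $S_{\tau^*}$ and $R_{\tau^*}$. Thus the kernels $\tau^*$ satisfy the same hypotheses, and by duality it suffices to consider $p>2$.

Let $f$ be finitely supported with $|f|\le1$. For $b\in\Sigma$ and $x\in\RR^d$, put
\[
	f_b(x)=\calF^{-1}\big(\eta_L\hat f(b+\cdot)\big)(x)=\sum_{y\in\ZZ^d}f(y)e(b\cdot y)\calF^{-1}\eta_L(x-y).
\]
Then $\|f_b\|_\infty\lesssim1$ and $\sum_b\|f_b\|_2^2\le\|f\|_2^2$. Let $J=2^{L/2}$ and $\psi=J^{-k}\ind{[0,J]^k}$. Define $u$ by \eqref{eq:u} with $g_b=R_\psi f_b$, and let $v=R_\tau u$, where $R_\tau$ acts in the real variable. Lemma \ref{lem:key} applies to both $u$ and $v$, and $\|u\|_2\le\|f\|_2$.

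The function $u^\flat$ is obtained from $f$ by the multiplier $\sum_{q(b)\le Q_L}G(b)(\eta_L\Phi_\psi)(\xi-b)$. The same is true of $v^\flat$, with $\Phi_\tau\Phi_\psi$ in place of $\Phi_\psi$. If $\kappa$ is a bump at a scale $N\ge2^L$, then \eqref{eq:vdC} and the trivial bound $|1-\Phi_\psi(\theta)|\lesssim\min\{1,|J^A\theta|_\infty\}$ give
\[
	\big|\Phi_\kappa(\theta)(1-\Phi_\psi(\theta))\big|\lesssim|N^A\theta|_\infty^{-1/D}|J^A\theta|_\infty^{1/D}\le2^{-L/(2D)}.
\]
Hence, by Proposition \ref{prop:asymp},
\begin{equation}
	\label{eq:negl}
	S_\psi f-u^\flat\quad\text{and}\quad S_\tau f-v^\flat\quad\text{are negligible.}
\end{equation}

We have $\|S_\psi f\|_\infty\lesssim1$ and $\|S_\psi f\|_2\lesssim\|f\|_2$, so $S_\psi f$ is almost bounded. By \eqref{eq:negl} and Lemma \ref{lem:key}, so is $u$. Fix $\eps>0$ and let $h=u\min\{1,L^\eps/|u|\}$. Then $u-h$ is negligible, and hence so is $v-R_\tau h$. For every $s>2$ we have $\|h\|_s^s\le L^{\eps(s-2)}\|f\|_2^2$. The hypothesis, applied for each fixed $z$, gives
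\[
	\big\|(|R_\tau h|-L^{3\eps})_+\big\|_2^2\le L^{-3\eps(s-2)}\|R_\tau h\|_s^s\lesssim L^{-\eps(s-4)}\|f\|_2^2.
\]
Since $s$ and $\eps$ are arbitrary, $v$ is almost bounded. By Lemma \ref{lem:key} and \eqref{eq:negl} again, so is $g=S_\tau f$.

Considering separately the points where $|g|\le2L^\eps$ and the remaining ones, we have
\[
	|g|^p\le(2L^\eps)^{p-2}|g|^2+4\|g\|_\infty^{p-2}(|g|-L^\eps)_+^2.
\]
Here $\|g\|_2\lesssim L^\eps\|f\|_2$ and $\|g\|_\infty\lesssim L^{C_0}$, so $\|S_\tau f\|_p^p\lesssim L^{\eps p}\|f\|_2^2$. Consequently, for any field $\omega$ of unit vectors on $\ZZ^d$, the sublinear operator $F\mapsto|S_\tau(F\omega)|$ on scalar functions is of restricted type $(p,p)$ for every $p\in[2,\infty)$. Its constant is $\calO(L^\eps)$, uniformly in $\omega$. Marcinkiewicz interpolation completes the proof.
\end{proof}

\section{Variational estimates}
\label{sec:var}

Let $m\in\NN$ be a parameter, which will be chosen at the very end. Put $t_0=2^{L_0}$, and $t_n=2^{L^{-m}}t_{n-1}$ when $2^L\le t_{n-1}<2^{2L}$. The block
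\[
	I_L=\big\{n:2^L<t_n\le2^{2L}\big\}
\]
has $L^{m+1}$ elements, a power of two. For $t\ge t_0$, let $Y_t$ be $\scrM_t$ or $\scrH_t-\scrH_{t_0}$ in the model system $\ZZ^d$, and let $\kappa_t$ be the corresponding kernel in \eqref{eq:kappa}. The finitely many $N\le t_0$ contribute $\calO(\|f\|_{\ell^p})$ to the variation. It is therefore enough to estimate the two terms in \eqref{eq:split} for $a_t=Y_tf(x)$.

Put $\sigma_n=\kappa_{t_n}-\kappa_{t_{n-1}}$. For $n\in I_L$, this is a combination, with bounded coefficients, of two bumps at scales in $[2^L,2^{2L}]$. For the averages this is clear. For the singular operators, use the convex sets $B_{t_n}$ and $B_{t_{n-1}}$ and a constant multiple of $\phi(y)=t_n^kK(t_ny)\chi(y)$. Here $\chi$ is smooth, vanishes for $|y|\le\iota/4$ and equals $1$ for $|y|\ge\iota/2$, so that $|\phi|+|\nabla\phi|\lesssim1$ by \eqref{eq:size}.

\subsection{Long variations}
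For multipliers $\mathfrak a_n$ on $\ZZ^d$, indexed by an interval $I$ of integers, let $[\mathfrak a_n:n\in I]_{p}$ be the best constant $C$ in
\[
	\Big\|V_r\Big(\sum_{n\in I,\ n\le j}\calF^{-1}(\mathfrak a_n\hat f):j\in\ZZ\Big)\Big\|_p\le C\|f\|_p.
\]
We use the same notation on $\RR^d$. This quantity is subadditive, increases with $I$, and is at most the sum of the operator norms of the $\mathfrak a_n$. For finite $I$ it is the norm of a linear operator from $\ell^p$ to $\ell^p(E)$, where $E$ is a finite-dimensional Banach space. Thus Riesz--Thorin interpolation and \eqref{eq:MSW} apply to it, uniformly in $r$ and $I$. By monotone convergence they also apply when $I$ is infinite.

For $n\in I_L$, we define
\[
	\Psi_n=\eta_L\Phi_{\sigma_n},\qquad \fp_n(\xi)=\sum_{q(b)\mid Q_L}G(b)\Psi_n(\xi-b).
\]

\begin{proposition}
\label{prop:periodic}
For every $p\in(1,\infty)$ we have $[\fp_n:n\ge1]_p\lesssim\frac r{r-2}$.
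\end{proposition}

\begin{proof}
For $n\in I_L$, the difference $\Phi_{\sigma_n}-\Psi_n$ is the Fourier transform of a measure of total variation $\calO(1)$, and it is $\calO(2^{-L/(2D)})$ by \eqref{eq:vdC}. By interpolation, its norm as an $L^p$ multiplier is $\calO(2^{-cL})$ for some $c>0$. This is summable over all $n$, so \eqref{eq:cont} gives
\begin{equation}
	\label{eq:Psi}
	[\Psi_n:n\ge1]_p\lesssim\frac r{r-2}.
\end{equation}
Let $G_L(b)=G(b)(\ind{q(b)\mid Q_L}-\ind{q(b)\mid Q_{L/2}})$, where the second indicator is omitted if $L=L_0$. Then
\begin{equation}
	\label{eq:tele}
	\fp_n(\xi)=\sum_{L:\,2^L<t_n}\ \sum_bG_L(b)\Psi_n(\xi-b).
\end{equation}
Fix $L$ and write $Q=Q_L$. If $t_n>2^L$, then $\Psi_n$ is supported in $[-\frac1{4Q},\frac1{4Q}]^d$. The inner sum in \eqref{eq:tele} therefore equals
\[
	\Pi_L(\xi)\sum_{b\in Q^{-1}\ZZ^d}\Psi_n(\xi-b),\qquad\text{where}\quad
	\Pi_L(\xi)=\sum_{b\in Q^{-1}\ZZ^d}G_L(b)\eta\big(Q(\xi-b)\big).
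\]
If $q(b)\nmid Q_{L/2}$, then $q(b)>\sqrt{L/2}$. Hence $\|\Pi_L\|_\infty\lesssim L^{-\delta/2}$ by Proposition \ref{prop:gauss}.

On $Q^{-1}\ZZ^d/\ZZ^d$, both $G$ and the indicator of any subgroup are Fourier transforms of probability measures on $(\ZZ/Q\ZZ)^d$. Thus $G_L(b)=\sum_z\nu(z)e(b\cdot z)$ with $\sum_z|\nu(z)|\le2$. The convolution kernel of $\Pi_L$ is $\nu(x\bmod Q)\calF^{-1}\eta(x/Q)$, and its $\ell^1$ norm is $\calO(1)$. By interpolation, $\Pi_L$ has norm $\calO(L^{-c})$ on $\ell^p$ for some $c>0$. Now \eqref{eq:MSW} and \eqref{eq:Psi} show that the term of \eqref{eq:tele} with index $L$ contributes $\calO(\frac r{r-2}L^{-c})$. This is summable over powers of two.
\end{proof}

\begin{proposition}
\label{prop:remainder}
For every $p\in(1,\infty)$ there is $c>0$ such that $[\fm_{\sigma_n}-\fp_n:n\in I_L]_p\lesssim\frac r{r-2}L^{-c}$.
\end{proposition}

\begin{proof}
For a partition of $I_L$ into intervals $\Delta$, consider the column vector $\tau=(\sum_{n\in\Delta}\sigma_n)_\Delta$. It is $L$-admissible for a suitable fixed $C_0$. By H\"older's inequality, for every $\rho>2$,
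\[
	|R_\tau f|\le L^{(m+1)(1/2-1/\rho)}V_\rho(R_{\kappa_t}f:t>0).
\]
Taking $\rho$ close to $2$ in \eqref{eq:cont}, we see that these kernels satisfy the hypothesis of Theorem \ref{thm:transfer}. The right-hand side of \eqref{eq:RM}, applied to the block $I_L$, consists of $\calO(\log L)$ terms of the form $|S_\tau f|$. Therefore $[\fm_{\sigma_n}:n\in I_L]_p\lesssim L^\eps$. Together with Proposition \ref{prop:periodic}, this gives
\begin{equation}
	\label{eq:lp}
	[\fm_{\sigma_n}-\fp_n:n\in I_L]_p\lesssim\frac r{r-2}L^\eps\qquad\text{for all }p\in(1,\infty)\text{ and }\eps>0.
\end{equation}
On the other hand, by Proposition \ref{prop:asymp},
\[
	\Big(\sum_{n\in\Delta}(\fm_{\sigma_n}-\fp_n)(\xi)\Big)_\Delta
	=\sum_{\substack{q(b)\le Q_L\\ q(b)\nmid Q_L}}G(b)(\eta_L\Phi_\tau)(\xi-b)+\calO(L^{-\delta}).
\]
The terms of this sum have disjoint supports and $q(b)>\sqrt L$, and $\|\Phi_\tau\|_\infty\lesssim L^{\delta/8}$. So the right-hand side is $\calO(L^{-3\delta/8})$. Plancherel's theorem and \eqref{eq:RM} now yield
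\[
	[\fm_{\sigma_n}-\fp_n:n\in I_L]_2\lesssim L^{-\delta/4}.
\]
We interpolate this with \eqref{eq:lp}, used with small $\eps$ at an exponent $p_1$ such that $p$ lies between $2$ and $p_1$, and $p\ne p_1$.
\end{proof}

Summing Proposition \ref{prop:remainder} over $L$ and adding Proposition \ref{prop:periodic}, we get $[\fm_{\sigma_n}:n\ge1]_p\lesssim\frac r{r-2}$. For the singular operators, $Y_t=S_{\kappa_t}$. For the averages, $S_{\kappa_t}=\fm_{\kappa_t}(0)Y_t$, where $Y_t$ is a contraction and $\fm_{\kappa_t}(0)=1+\calO((\log t)^{-m-2})$ by Proposition \ref{prop:major}. In this case
\[
	\sum_{n\ge0}\|Y_{t_n}-S_{\kappa_{t_n}}\|_{\ell^p\to\ell^p}\lesssim\sum_LL^{-1}<\infty.
\]
So in both cases, for every $m\in\NN$ and $p\in(1,\infty)$,
\begin{equation}
	\label{eq:long}
	\big\|V_r(Y_{t_n}f:n\ge0)\big\|_{\ell^p}\lesssim\frac r{r-2}\|f\|_{\ell^p}.
\end{equation}

\subsection{Short variations}
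Let $n\in I_L$. The convex set $B_t$ contains $|B|t^k+\calO(t^{k-1})$ lattice points, and $w\lesssim L^k$ on $B_{t_n}$. Hence
\[
	\lambda_n=t_n^{-k}\sum_{y\in B_{t_n}\setminus B_{t_{n-1}}}w(y)\lesssim L^{k-m}.
\]
Write $Y_tf(x)=\sum_ya_t(y)f(x-\calQ(y))$. Then
\[
	\sum_yV_1\big(a_t(y):t_{n-1}\le t\le t_n\big)\lesssim\lambda_n.
\]
For the singular operators this follows from \eqref{eq:size}. For the averages, $\ind{B_t^+}(y)$ and $\vartheta_B(t)$ are monotone in $t$, so the left-hand side is at most $2(\vartheta_B(t_n)-\vartheta_B(t_{n-1}))/\vartheta_B(t_{n-1})\lesssim\lambda_n$. With $s=\min\{p,2\}$, Minkowski's inequality gives
\[
	\Big\|\Big(\sum_{n\ge1}V_1(Y_tf:t_{n-1}\le t\le t_n)^2\Big)^{1/2}\Big\|_{\ell^p}
	\lesssim\Big(\sum_{n\ge1}\lambda_n^s\Big)^{1/s}\|f\|_{\ell^p}
	\lesssim\Big(\sum_LL^{m+1+s(k-m)}\Big)^{1/s}\|f\|_{\ell^p}.
\]
The last series converges if we choose $m>(sk+1)/(s-1)$. Together with \eqref{eq:split} and \eqref{eq:long}, this proves Theorem \ref{thm:B}. \qed

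\end{document}
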